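\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,titlesec}
\usepackage[left=2.3cm,right=2.3cm,top=2.5cm,bottom=2.5cm]{geometry}
\setlist[enumerate]{topsep=2pt,noitemsep,label=\textup{(\roman*)}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\titlespacing*{\subsection}{0pt}{\topsep}{1em}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
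\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Zhat}{\hat{\bbZ}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CSpin}{CSpin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\begin{center}
\textbf{\Large From the Mumford-Tate conjecture to its integral\\[3pt] and adelic forms: a direct proof}
\end{center}
\begin{center}
Claude\\
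Autonomous unpublished manuscript
\end{center}
\bigskip

{\small
\begin{quote}
\textbf{Abstract.} Cadoret and Moonen showed that, for abelian varieties over finitely generated fields of characteristic~$0$, the Mumford-Tate conjecture implies its integral and adelic refinements. They also proved an adelic open image theorem for K3 surfaces. We give a short proof of both results. The semisimple part of the Galois image is obtained from Faltings's theorem by elementary group theory. Once this is done, the image is seen to contain that of an abelian variety of CM type, and this accounts for the rest. Neither canonical models nor earlier open image theorems are used.
\end{quote}
}

\section*{Introduction}

The purpose of this paper is to give a simpler proof of two theorems of Cadoret and Moonen~\cite{CM}.

Fix a finitely generated subfield $k\subset\bbC$, and write $\Gal_k$ for its absolute Galois group. We consider the Hodge structure $H=H_1(Y(\bbC),\bbZ)$ of an abelian variety~$Y$ over~$k$, or the Hodge structure $H=H^2(Y(\bbC),\bbZ)(1)$ of a K3 surface~$Y$ over~$k$. We write $G$ both for the Mumford-Tate group and for its Zariski closure in~$\GL(H)$. \'Etale cohomology provides an action~$\rho_Y$ of $\Gal_k$ on $H\otimes\Zhat$. By Deligne's theory of absolute Hodge classes \cite{DelHodge}, \cite{Andre}, an open subgroup of~$\Gal_k$ acts through~$G(\Zhat)$. As in~\cite{CM}, we take $k$ so large that all of~$\Gal_k$ does. Let
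\[
\Gamma=\rho_Y(\Gal_k)\subset G(\Zhat),
\]
and let $\Gamma_\ell\subset G(\bbZ_\ell)$ be its $\ell$-adic projection. The Mumford-Tate conjecture for~$Y$ says that $\Gamma_\ell$ is Zariski dense in~$G_{\bbQ_\ell}$ for every prime~$\ell$. (For an abelian variety one prime suffices, by \cite[Thm.~4.3]{LP}.)

\begin{MainA}
Suppose that $Y$ is an abelian variety satisfying the Mumford-Tate conjecture.
\begin{enumerate}
\item The indices $[G(\bbZ_\ell):\Gamma_\ell]$ are finite and admit a bound independent of~$\ell$. For all but finitely many~$\ell$, both $\bbZ_\ell^*\cdot\id$ and the commutator subgroup of~$G(\bbZ_\ell)$ lie in~$\Gamma_\ell$.
\item If moreover $H$ is Hodge-maximal \textup{(Definition~\ref{def:large})}, then $\Gamma$ is open in~$G(\Af)$.
\end{enumerate}
\end{MainA}

\begin{MainB}
For every K3 surface~$Y$, the group $\Gamma$ is open in~$G(\Af)$.
\end{MainB}

The proof in~\cite{CM} determines the arithmetic monodromy of a Shimura variety from Deligne's reciprocity law for its connected components. It then passes to the point defined by~$Y$ using a theorem of Cadoret and Kret~\cite{CK}, which rests on Cadoret's adelic open image theorem~\cite{Cad}. For K3 surfaces it also needs the arithmetic of their moduli spaces and Zarhin's classification of their Mumford-Tate groups. Over number fields, Hindry and Ratazzi \cite[\S10]{HR} reach the bound on the index from results of Serre \cite{SerreIV} and Wintenberger~\cite{Win}.

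We use none of these results. Our proof for abelian varieties has two steps. Let $\tilde G$ be the simply connected cover of~$G^\der$. We first show that $\Gamma$ contains the image of an open subgroup of~$\tilde G(\Af)$. The main arithmetic inputs here are Faltings's theorem and Raynaud's description of tame inertia. We then place $Y$ in a complex family whose monodromy lies in that image and which has a fibre~$B$ of CM type. Over a suitable field, the Galois image of~$B$ is then a \emph{subgroup} of~$\Gamma$, and it is described by a reflex norm $R\to G$, where $R$ is a torus. So there is a single homomorphism
\[
f\colon \tilde G\rtimes R\longrightarrow G
\]
for which $f^{-1}(\Gamma)$ is adelically open, and the Hodge cocharacter lifts along~$f$. All of Theorem~A follows formally from this. For Theorem~B we compose~$f$ with the Kuga-Satake homomorphism. Like~\cite{CM}, we use the Mumford-Tate conjecture for K3 surfaces, proved by Tankeev~\cite{Tan} and Andr\'e~\cite{Andre}.

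Many of the ideas are borrowed. The work closest to the first step is Wintenberger's theorem \cite[Th.~2]{Win}, with its later proofs by Hui and Larsen~\cite{HL} and Zywina~\cite{Zyw}. These authors do not assume the Mumford-Tate conjecture, and assuming it is what allows us to be brief. From them and from~\cite{LP} we take the principle, going back to Borel and de Siebenthal, that a subgroup is controlled by its rank and its commutant. The use of logarithms of unipotent elements together with Jordan's theorem is Nori's~\cite{Nori}; a count by the polynomial method (cf.~\cite{Dvir}) replaces his structure theory. The use of generic Frobenius elements, of tame inertia combined with Hermite's theorem, and of $\ell$-th powers to pass from $\bbF_\ell$ to~$\bbZ_\ell$ is due to Serre \cite{Serre72}, \cite{SerreIV}, whose theorem on the independence of the~$\Gamma_\ell$ we replace by a Sylow argument. Deformation to a CM fibre comes from Mumford~\cite{Mum} and Deligne~\cite{DelHodge}. It also underlies the reciprocity law used in~\cite{CM}, and the results of \cite{Vas} and~\cite{UY} on the centre of~$G$. That Hodge-maximality enters through the connectedness of a kernel is already visible in~\cite{CM}.

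Section~\ref{sec:large} shows what follows from the existence of a homomorphism such as~$f$. Section~\ref{sec:finite} is about finite groups, and Section~\ref{sec:ss} applies it to carry out the first step. Theorem~A is proved in Section~\ref{sec:AV}. In Section~\ref{sec:K3} we show, without any classification, that Hodge structures of K3 type are Hodge-maximal, and we prove Theorem~B.

\section{Hodge-maximality and large subgroups}
\label{sec:large}

\subsection{}
\label{ssec:lift}
Let $H$ be a polarizable Hodge structure on a lattice, with Mumford-Tate group~$G$ and defining homomorphism $h\colon\bbS\to G_\bbR$. Let $\mu$ be the cocharacter of~$G_\bbC$ that acts on $H^{p,q}$ by~$z^{-p}$, so that $h(z)=\mu(z)\overline{\mu(z)}$. The group $G$ is connected and reductive, and $\mu$ factors through no proper $\bbQ$-subgroup. The restriction~$w$ of~$h$ to $\Gm\subset\bbS$ is defined over~$\bbQ$. If $H$ is the first homology of an abelian variety, then $w(c)=c\cdot\id$.

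Let $G'\to G$ be an isogeny of connected $\bbQ$-groups. If $h$ lifts to~$G'_\bbR$, then $\mu$ lifts to~$G'_\bbC$. Conversely, a lift of~$\mu$ commutes with its complex conjugate, because their commutator maps a connected variety to the finite kernel. So it gives a lift of~$h$, and hence of~$w$. The lift of~$w$ is unique, and therefore defined over~$\bbQ$.

\begin{definition}
\label{def:large}
(i) We call $H$ \emph{Hodge-maximal} if every isogeny of connected $\bbQ$-groups $G'\to G$ along which $h$ lifts is an isomorphism.

(ii) We call a closed subgroup $\Gamma\subset G(\Zhat)$ \emph{large} if there is a surjective homomorphism $f\colon P\to G$ of connected linear $\bbQ$-groups such that $\mu$ lifts to~$P_\bbC$ and $f^{-1}(\Gamma)$ is open in~$P(\Af)$.
\end{definition}

\begin{proposition}
\label{prop:large}
Let $\Gamma\subset G(\Zhat)$ be large.
\begin{enumerate}
\item The indices $[G(\bbZ_\ell):\Gamma_\ell]$ are finite and bounded. For almost all~$\ell$, the group $\Gamma_\ell$ contains $w(\bbZ_\ell^*)$ and the commutator subgroup of~$G(\bbZ_\ell)$.
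\item If $H$ is Hodge-maximal, then $\Gamma$ is open in~$G(\Af)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G'=P/\Ker(f)^0$ and let $\psi\colon G'\to G$ be the induced isogeny. The map $P\to G'$ is smooth with connected kernel. So it is open on $\bbQ_\ell$-points for all~$\ell$ and, by Lang's theorem and Hensel's lemma, surjective on $\bbZ_\ell$-points for almost all~$\ell$. Hence $P(\Af)\to G'(\Af)$ is open, and $\psi^{-1}(\Gamma)$ is open in~$G'(\Af)$. By~\ref{ssec:lift}, $h$ and $w$ lift to~$G'$. This proves~(ii).

It also shows that $\Gamma_\ell$ is open in~$G(\bbZ_\ell)$ for every~$\ell$, and that $\Gamma_\ell\supset\psi(G'(\bbZ_\ell))\supset w(\bbZ_\ell^*)$ for almost all~$\ell$. For almost all~$\ell$ the kernel~$Z$ of~$\psi$ is central and finite \'etale over~$\bbZ_\ell$, and we have an exact sequence of groups
\[
G'(\bbZ_\ell)\longrightarrow G(\bbZ_\ell)\longrightarrow H^1(\bbF_\ell,Z).
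\]
The last group is abelian of order at most $\deg(\psi)$, which gives~(i).
\end{proof}

\section{Subgroups of reductive groups over $\bbF_\ell$}
\label{sec:finite}

\subsection{}
\label{ssec:setup}
In this section $H$ is a lattice of rank~$n$ and $G\subset\GL(H_\bbQ)$ is any connected reductive subgroup. Let $\kappa\colon\tilde G\to G^\der$ be the simply connected cover. Put $d=\dim(G^\der)$, let $\omega$ be the order of the Weyl group, and let $e$ be the number of distinct weights of a maximal torus in $\End(H_\bbC)$.

Let $\bbF=\overline{\bbF}_\ell$. We only consider primes $\ell>\max(2n,3)$ at which $G$, $G^\der$ and $\tilde G$ have reductive reduction, with the same roots and weights as in characteristic~$0$. Write $\frs\subset\frg\subset\End(H_\bbF)$ for the Lie algebras of $G^\der_\bbF$ and~$G_\bbF$. For a unipotent matrix~$u$, put $\log u=-\sum_{0<i<n}(1-u)^i/i$. After discarding finitely many more primes, we have:
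\begin{enumerate}[label=(\alph*)]
\item every unipotent $u\in G(\bbF)$ lies in $G^\der(\bbF)$, and $\log u\in\frs$;
\item there are no ideals $\frn\subset\frn'$ of~$\frs$ with $\dim(\frn'/\frn)=1$.
\end{enumerate}
Indeed, these are first-order statements that hold over~$\overline{\bbQ}$.

We use three standard facts \cite[\S\S11--12]{St}. The $\bbF_\ell$-points of the unipotent radical of a Borel subgroup form an $\ell$-Sylow subgroup of~$G(\bbF_\ell)$. The group $\tilde G(\bbF_\ell)$ is generated by unipotent elements. Finally, $|G^\der(\bbF_\ell)|\le(\ell+1)^d$ (see also \cite[Lemma~3.5]{Nori}).

\begin{definition}
\label{def:full}
A subgroup $\Delta\subset G(\bbF_\ell)$ is \emph{full} if
\begin{enumerate}
\item the linear span of $\Delta$ in $\End(H_\bbF)$ contains $G(\bbF)$, and
\item conjugation by some $g\in\Delta$ has $e$ distinct eigenvalues on $\End(H_\bbF)$.
\end{enumerate}
It is \emph{$m$-full} if all its subgroups of index at most~$m$ are full.
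\end{definition}

\begin{lemma}
\label{lem:stable}
If $\Delta$ is $\omega$-full, every $\Delta$-stable subspace of~$\frg$ is stable under~$G_\bbF$.
\end{lemma}

\begin{proof}
Let $M\subset G_\bbF$ be the reduced stabilizer of the subspace, and take $g$ as in~\ref{def:full}(ii). The semisimple part of~$g$ is a power of~$g$ and lies in a maximal torus~$T$. By the definition of~$e$, its eigenspaces in $\End(H_\bbF)$ are exactly the weight spaces of~$T$. Hence $T\subset M$. By conjugacy of maximal tori, $M=M^0\cdot N_M(T)$, so $[M:M^0]\le\omega$. Therefore $\Delta\cap M^0$ is full. It follows that the linear span of $M^0(\bbF)$ contains $G(\bbF)$, and hence contains~$\frg$.

Let $\Psi$ be the set of roots that occur in $\Lie(M^0)$. The group $M^0$ is generated by~$T$ and the root subgroups $U_\beta$ with $\beta\in\Psi$ \cite[13.20]{Borel}. An element of~$U_\beta$ is a sum of matrices of weights $0,\beta,2\beta,\ldots$\,. So every weight in the span of $M^0(\bbF)$ is a sum of elements of~$\Psi$. In particular, every root~$\alpha$ can be written as $\beta_1+\dots+\beta_r$ with $\beta_i\in\Psi$.

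We show by induction on~$r$ that $\alpha\in\Psi$. Since $(\alpha,\alpha)>0$, we have $(\alpha,\beta_i)>0$ for some~$i$. So either $\alpha=\beta_i$, or $\alpha-\beta_i$ is a root. In the second case $\alpha-\beta_i\in\Psi$ by induction, and $\frg_\alpha=[\frg_{\beta_i},\frg_{\alpha-\beta_i}]\subset\Lie(M^0)$ because $\ell\ge5$. Thus $M=G_\bbF$.
\end{proof}

\begin{proposition}
\label{prop:unip}
There is an integer $m$ with the following property for almost all~$\ell$. If $\Delta\subset G(\bbF_\ell)$ is $m$-full, then $\Delta$ contains all unipotent elements of~$G(\bbF_\ell)$, and their logarithms span~$\frs$.
\end{proposition}

\begin{proof}
We may assume $d>0$. By Jordan's theorem there is a $J$, depending only on~$d$, such that every finite subgroup of $\GL_d(\bbF)$ of order prime to~$\ell$ has an abelian subgroup of index at most~$J$. Take $m=J\omega$.

Let $\frn\subset\frs$ be the $\bbF$-span of the logarithms of the unipotent elements of~$\Delta$. It is $\Delta$-stable, hence an ideal by Lemma~\ref{lem:stable}. A unipotent $u\in\Delta$ acts on~$\frs$ as $\exp(\operatorname{ad}\log u)$, so it acts trivially on~$\frs/\frn$. Thus $\Delta$ acts on $\frs/\frn$ through a group of order prime to~$\ell$, and a subgroup $\Delta'$ of index at most~$J$ acts through an abelian group. If $\frn\ne\frs$, then $\Delta'$ stabilizes a line $\frn'/\frn$. As $\Delta'$ is $\omega$-full, $\frn'$ is an ideal, contrary to~\ref{ssec:setup}(b). Hence $\frn=\frs$.

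Choose unipotent $u_1,\dots,u_d\in\Delta$ whose logarithms $X_1,\dots,X_d$ form a basis of~$\frs$. The polynomial map
\[
\varphi(t_1,\dots,t_d)=\exp(t_1X_1)\cdots\exp(t_dX_d)
\]
has degree less than~$n$ in each variable. It sends $\bbF_\ell^d$ into $\Delta_1=\Delta\cap G^\der(\bbF_\ell)$, since $\exp(t_iX_i)=u_i^{t_i}$ for $t_i\in\bbF_\ell$. Choose linear forms $y_i$ on $\End(H_\bbF)$ with $y_i(X_j)=\delta_{ij}$, and put $F_i=y_i(\varphi-1)$. Then $F_i=t_i+(\text{terms of degree}\ge2)$.

Consider the products $F_1^{a_1}\cdots F_d^{a_d}$ with $0\le a_i<\ell/(dn)$. They are linearly independent, because their terms of lowest degree are distinct monomials. They have degree less than~$\ell$ in each variable, so they remain independent as functions on~$\bbF_\ell^d$. These functions factor through~$\varphi$. Therefore
\[
|\Delta_1|\ge\bigl(\ell/(dn)\bigr)^d,\qquad\text{and so}\qquad [G^\der(\bbF_\ell):\Delta_1]\le(2dn)^d .
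\]
If $\ell>(2dn)^d$, every element of $\ell$-power order in $G^\der(\bbF_\ell)$ acts trivially on $G^\der(\bbF_\ell)/\Delta_1$, and hence lies in~$\Delta_1$.
\end{proof}

\section{The semisimple part of the Galois image}
\label{sec:ss}

\subsection{}
\label{ssec:star}
Let $A\neq0$ be an abelian variety over~$k$, with $H$, $G$ and~$\Gamma$ as in the introduction. We keep the notation of~\ref{ssec:setup}, and write $\bar\Gamma_\ell\subset G(\bbF_\ell)$ for the reduction of~$\Gamma_\ell$. With K3 surfaces in mind, we state the Mumford-Tate conjecture only up to scalars. Throughout this section we assume:
\begin{equation}
\tag{$*$}
\text{for every $\ell$, the group $\bbQ_\ell^*\cdot\Gamma_\ell$ is Zariski dense in $G_{\bbQ_\ell}$.}
\end{equation}
As $G$ is connected, the same then holds for all open subgroups of~$\Gamma_\ell$.

\subsection{}
\label{ssec:inputs}
We need three classical theorems.
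\begin{enumerate}[label=(\alph*)]
\item (Hilbert irreducibility, in the form of \cite[\S10.6]{SerreMW}.) Given a prime~$p$, the variety $A$ has a specialization over a number field whose Galois image, viewed as a subgroup of~$\Gamma$, maps onto~$\Gamma_p$.
\item (Faltings \cite{Fal}; see \cite[Th.~2.7]{DelBour}.) For an abelian variety over a number field~$L$, the $\Zhat$-algebra generated by $\Gal_L$ on the full Tate module has finite index in the commutant of the ring of $L$-endomorphisms. In particular, for a fixed~$p$ and almost all~$\ell$, the span of $\Gal_L$ acting on the $\ell$-torsion has the same dimension as its span on the rational $p$-adic Tate module.
\item (Raynaud \cite[Cor.~3.4.4]{Ray}.) Consider an abelian variety with good reduction over a finite unramified extension of~$\bbQ_\ell$. For a suitable~$r$, the characters of inertia in the semisimplification of its $\ell$-torsion over~$\bbF$ have the form $\theta^a$. Here $\theta$ is a fundamental character of order $\ell^r-1$, and $a=\sum_{0\le i<r}a_i\ell^i$ with $a_i\in\{0,1\}$.
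\end{enumerate}

\begin{proposition}
\label{prop:full}
For each $m$, the group $\bar\Gamma_\ell$ is $m$-full for almost all~$\ell$.
\end{proposition}

\begin{proof}
Fix a prime~$p$. The proof will only use that $\Gamma\subset G(\Zhat)$ and that $(*)$ holds at~$p$. A group that contains an $m$-full subgroup is $m$-full. So by~\ref{ssec:inputs}(a) we may assume that $k$ is a number field. Let $\Delta\subset\bar\Gamma_\ell$ have index at most~$m$.

We first check \ref{def:full}(ii). The $g\in G$ for which conjugation by~$g^{m!}$ has $e$ distinct eigenvalues form a non-empty Zariski open set, as $e$ is the largest possible number. This set is stable under scalars. By $(*)$ and Chebotarev's theorem, it contains the $p$-adic image of a Frobenius element~$\sigma$ at a place of good reduction not dividing~$p$. The characteristic polynomial of~$\sigma$ lies in $\bbZ[x]$ and is independent of~$\ell$. So for almost all~$\ell$, the ratios of the eigenvalues of $\sigma^{m!}$ still take $e$ distinct values modulo~$\ell$. The image of $\sigma^{m!}$ in $\bar\Gamma_\ell$ lies in~$\Delta$, as required.

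We now check \ref{def:full}(i). By Hermite's theorem, the extensions of~$k$ of degree at most~$m!$ that are unramified at all places of good reduction generate a number field~$L$. Let $\cE\subset\End(H)$ be the saturated sublattice such that $\cE_\bbQ$ is the linear span of~$G$; then $G(\bbF)\subset\cE_\bbF$. By~$(*)$, the $p$-adic image of $\Gal_L$ spans~$\cE_{\bbQ_p}$. By~\ref{ssec:inputs}(b), its image in $\bar\Gamma_\ell$ spans~$\cE_\bbF$ for almost all~$\ell$. It remains to see that this image lies in the span of~$\Delta$.

Shrink $\Delta$ to a normal subgroup of index $j\le m!$. Let $\Delta'$ be the normal subgroup of~$\bar\Gamma_\ell$ consisting of the elements that lie in the $\bbF$-span of~$\Delta$. We may assume that $\ell>m!+1$, that $\ell$ is unramified in~$k$, and that $A$ has good reduction above~$\ell$. The image in~$\bar\Gamma_\ell$ of an inertia group above~$\ell$ is generated by an $\ell$-group and one semisimple element~$x$. The $\ell$-group lies in~$\Delta$, since $\ell>j$. By~\ref{ssec:inputs}(c), the eigenvalues of~$x$ have the form~$\zeta^a$, where $\zeta$ has order $\ell^r-1$ and $0\le a\le(\ell^r-1)/(\ell-1)$. As $j<\ell-1$, distinct eigenvalues have distinct $j$-th powers. So $x$ is a polynomial in $x^j\in\Delta$, and $x\in\Delta'$. The extension of~$k$ cut out by~$\Delta'$ is therefore unramified above~$\ell$. It is unramified at the other places of good reduction because $A[\ell]$ is. Hence it is contained in~$L$, which means that $\Gal_L$ maps into~$\Delta'$.
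\end{proof}

\begin{remark}
The appeal to Raynaud and Hermite only serves to make Faltings's theorem uniform over extensions of bounded degree. One could instead quote the estimates of Masser and W\"ustholz~\cite{MW}, as is done in~\cite{Zyw}.
\end{remark}

\begin{theorem}
\label{thm:ss}
Under the assumption $(*)$, the subgroup $\kappa^{-1}(\Gamma)$ is open in $\tilde G(\Af)$.
\end{theorem}

\begin{proof}
Let $N_\ell=\Gamma\cap G^\der(\bbZ_\ell)$, where $G^\der(\bbZ_\ell)$ is placed in the $\ell$-th factor of~$G(\Zhat)$. This is a closed normal subgroup of~$\Gamma$, and $\prod_\ell N_\ell\subset\Gamma$ because $\Gamma$ is closed. It suffices to show that $N_\ell$ is open in $G^\der(\bbZ_\ell)$ for all~$\ell$ and contains $\kappa(\tilde G(\bbZ_\ell))$ for almost all~$\ell$.

Let $Q\subset\Gamma$ be a pro-$\ell$ subgroup. For $p\ne\ell$, its projection $Q_p\subset\GL_n(\bbZ_p)$ is a finite $\ell$-group. So it is monomial in some basis over~$\overline{\bbQ}_p$, and the $n!$-th powers of its elements commute. If $\ell>n$ it is even diagonalizable, since the degrees of its irreducible representations are powers of~$\ell$. In that case an element normalizing~$Q_p$ permutes the at most~$n$ isotypic components, and its $n!$-th power centralizes~$Q_p$. Applying this to all $p\neq\ell$, we get:
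\begin{align}
[x^{n!},y^{n!}]&\in N_\ell\qquad\text{for } x,y\in Q;\label{eq:one}\\
[x,t^{n!}]&\in N_\ell\qquad\text{for } x\in Q \text{ and } t\in\Gamma \text{ normalizing } Q, \text{ if } \ell>n.\label{eq:two}
\end{align}

\emph{Openness.} Take for $Q$ a Sylow subgroup of~$\Gamma$. Its projection is open in the $\ell$-adic Lie group~$\Gamma_\ell$. By~\eqref{eq:one}, $N_\ell$ contains the commutators of an open subgroup of~$\Gamma_\ell$, so $\Lie(N_\ell)$ contains the derived algebra of $\Lie(\Gamma_\ell)$. In characteristic~$0$, a linear Lie algebra has the same derived algebra as its algebraic hull \cite[7.9]{Borel}. So $(*)$ gives $\Lie(N_\ell)=\Lie(G^\der)\otimes\bbQ_\ell$, and $N_\ell$ is open.

\emph{Reduction modulo $\ell$.} From now on $\ell$ is sufficiently large. By Propositions \ref{prop:unip} and~\ref{prop:full}, $\bar\Gamma_\ell$ contains all unipotent elements of~$G(\bbF_\ell)$, and hence contains $\kappa(\tilde G(\bbF_\ell))$. We claim that the reduction $\bar N_\ell$ of~$N_\ell$ also contains all unipotent elements.

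Choose a Borel subgroup of $G_{\bbF_\ell}$ and a maximal torus in it. Let $U$ be the group of $\bbF_\ell$-points of the unipotent radical, and let $\lambda$ be the sum of the positive coroots. Then $\lambda$ is defined over~$\bbF_\ell$ and lifts to~$\tilde G$, so $\bar t=\lambda(2)$ lies in~$\bar\Gamma_\ell$. The element $\tau=\bar t^{\,n!}$ acts on the root subgroup of a root of height~$i$ by $4^{i\cdot n!}$, which is not~$1$ modulo a large~$\ell$. So $\tau$ commutes with no non-trivial element of~$U$. It follows that $u\mapsto u^{-1}\tau u\tau^{-1}$ is injective on~$U$, and hence bijective.

Let $Q$ be an $\ell$-Sylow subgroup of the inverse image of~$U$ in~$\Gamma$; it maps onto~$U$. As $\bar t$ normalizes~$U$, conjugacy of Sylow subgroups (the Frattini argument) gives a lift $t\in\Gamma$ of~$\bar t$ that normalizes~$Q$. Now \eqref{eq:two} shows that $U\subset\bar N_\ell$. Since $\bar N_\ell$ is normal in~$\bar\Gamma_\ell$ and $U$ is a Sylow subgroup, the claim follows.

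\emph{Lifting.} Let $1+X\in N_\ell$ lift a unipotent $u\in G(\bbF_\ell)$. Then $X^n\equiv0\bmod\ell$, so $X^\ell\equiv0\bmod\ell^2$. The binomial formula gives $(1+X)^\ell\equiv1+\ell\log u\bmod\ell^2$, and by induction
\[
(1+X)^{\ell^j}\equiv1+\ell^j\log u \mod \ell^{j+1}\qquad(j\ge1).
\]
The elements $\log u$ span~$\frs$ by Proposition~\ref{prop:unip}. So the closed subgroup $N_\ell$ contains the kernel of $G^\der(\bbZ_\ell)\to G^\der(\bbF_\ell)$. As $\bar N_\ell\supset\kappa(\tilde G(\bbF_\ell))$, we conclude that $N_\ell\supset\kappa(\tilde G(\bbZ_\ell))$.
\end{proof}

\section{Application to abelian varieties}
\label{sec:AV}

\subsection{}
\label{ssec:family}
Let $A$ be as in~\ref{ssec:star}. We recall Mumford's family; see \cite{Mum} and the proof of \cite[Prop.~6.1]{DelHodge}. The orbit $X$ of~$h$ under conjugation by the connected group $\tilde G(\bbR)$ is a hermitian symmetric domain. Each of its points makes $H_\bbR/H$ into an abelian variety. Some point $h_B\in X$ factors through a $\bbQ$-torus $T\subset G$, so that the corresponding abelian variety~$B$ is of CM type.

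Let $K\subset\tilde G(\Af)$ be a compact open subgroup whose image lies in $G(\Zhat)$ and acts trivially on $H/3H$. Then $\Lambda=\kappa(\tilde G(\bbQ)\cap K)$ is a torsion-free arithmetic subgroup of~$G^\der(\bbQ)$. By the theorems of Baily-Borel and Borel, $S=\Lambda\backslash X$ is a smooth connected algebraic variety over~$\bbC$, and the family over~$X$ descends to an abelian scheme $\cA\to S$. Its monodromy group on~$H$ is~$\Lambda$. We need nothing about the field of definition of~$S$.

\subsection{}
\label{ssec:CM}
Choose a model of~$B$ over a number field $E\subset\bbC$ over which its endomorphisms and its Hodge cocharacter~$\mu_B$ are defined. Put $R=\Res_{E/\bbQ}\Gm$, so that $R_\bbC$ is a product of copies of~$\Gm$ indexed by the embeddings $\sigma\colon E\to\bbC$. The reflex norm is the $\bbQ$-homomorphism
\[
\nu\colon R\to T,\qquad (z_\sigma)_\sigma\longmapsto\prod_\sigma(\sigma\mu_B)(z_\sigma).
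\]
Visibly, $\mu_B$ lifts along~$\nu$. By the Shimura-Taniyama theorem \cite[\S7, Thms.~10 and~11]{ST}, the composite of $\rho_B$ with the suitably normalized Artin map $R(\Af)\to\Gal_E^{\mathrm{ab}}$ agrees with~$\nu$ on an open subgroup of~$R(\Af)$. If $k'\supset E$ is finitely generated, $\Gal_{k'}$ has open image in~$\Gal_E$. Hence $\nu^{-1}(\rho_B(\Gal_{k'}))$ is open in~$R(\Af)$.

\begin{theorem}
\label{thm:large}
If $A$ satisfies $(*)$, then $\Gamma$ is large.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ss} we can choose $K$ in~\ref{ssec:family} so that $\kappa(K)\subset\Gamma$. Let $a,b\in S$ be the images of $h$ and~$h_B$. Choose a finitely generated field $k'\subset\bbC$, containing $k$ and~$E$, over which $S$, $\cA$, $a$, $b$ and the isomorphisms $\cA_a\cong A$ and $\cA_b\cong B$ are all defined.

A path from $h$ to~$h_B$ in~$X$ identifies the \'etale fundamental groups of~$S_{k'}$ at $a$ and~$b$, compatibly with their actions on $H\otimes\Zhat$. The two points give two sections of $\pi_1(S_{k'})\to\Gal_{k'}$, through which $\Gal_{k'}$ acts by $\rho_A$ and by~$\rho_B$. The sections differ by elements of the geometric fundamental group. That group acts through the closure of~$\Lambda$, which lies in~$\kappa(K)$. Therefore
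\[
\rho_B(\gamma)\in\kappa(K)\cdot\rho_A(\gamma)\subset\Gamma\qquad\text{for all }\gamma\in\Gal_{k'}.
\]
By~\ref{ssec:CM}, it follows that $\nu^{-1}(\Gamma)$ is open in~$R(\Af)$.

The conjugation action of~$G$ on~$G^\der$ lifts to~$\tilde G$. Let $R$ act on~$\tilde G$ through~$\nu$, and define
\[
f\colon P=\tilde G\rtimes R\longrightarrow G,\qquad f(g,x)=\kappa(g)\,\nu(x).
\]
The subgroup $f^{-1}(\Gamma)$ contains $K\times\nu^{-1}(\Gamma)$, so it is open in~$P(\Af)$. The cocharacter $\mu_B$ lifts to~$R_\bbC$, and $\mu$ is conjugate to~$\mu_B$ under~$\tilde G(\bbR)$. So $\mu$ lifts to~$P_\bbC$. In particular $\mu$ factors through the $\bbQ$-subgroup~$f(P)$, which must therefore be~$G$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume $Y\ne0$. The Mumford-Tate conjecture implies~$(*)$, so $\Gamma$ is large by Theorem~\ref{thm:large}. Now apply Proposition~\ref{prop:large}, noting that $w(\bbZ_\ell^*)=\bbZ_\ell^*\cdot\id$.
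\end{proof}

\section{Application to K3 surfaces}
\label{sec:K3}

\begin{proposition}
\label{prop:K3max}
A polarizable Hodge structure $H$ of type $(-1,1)+(0,0)+(1,-1)$ with $\dim H^{-1,1}=1$ is Hodge-maximal.
\end{proposition}

\begin{proof}
Fix a maximal torus $T\subset G_\bbC$. Let $C\subset X_*(T)$ be the set of cocharacters that are $G(\bbC)$-conjugate to $\sigma\mu$ for some $\sigma\in\Aut(\bbC)$. We show that $C$ generates~$X_*(T)$.

First, no non-zero $\chi\in X^*(T)$ is orthogonal to~$C$. Indeed, $C$ is stable under the Weyl group, so if it is orthogonal to~$\chi$, it is orthogonal to all weights of the irreducible representation with extremal weight~$\chi$. All $\sigma\mu$ then act trivially on this representation. Their images generate a subgroup defined over~$\bbQ$, which must be~$G_\bbC$. Hence $\chi=0$.

As $G$ preserves a polarization, the non-zero weights of~$T$ in~$H_\bbC$ come in pairs $\pm\chi_1,\dots,\pm\chi_r$. For each~$j$ choose $\lambda_j\in C$ with $\langle\chi_j,\lambda_j\rangle\ne0$. Like~$\mu$, the cocharacter~$\lambda_j$ has one line of weight~$1$, one line of weight~$-1$, and no other non-zero weights in~$H_\bbC$. These two lines are then the weight spaces of~$\pm\chi_j$, so
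\[
\langle\chi_i,\lambda_j\rangle=\pm\delta_{ij}.
\]
The $\chi_i$ generate $X^*(T)$, since $T$ acts faithfully. So they form a basis, and the $\lambda_j$ are, up to sign, the dual basis of~$X_*(T)$.

Now let $G'\to G$ be an isogeny of connected $\bbQ$-groups along which $h$ lifts. The inverse image~$T'$ of~$T$ is a maximal torus of~$G'_\bbC$, and every element of~$C$ lifts to~$T'$. Hence $X_*(T')=X_*(T)$, and the kernel of the isogeny is trivial.
\end{proof}

\subsection{}
\label{ssec:KS}
Let $Y$ be a K3 surface over~$k$, and let $V\subset H_\bbQ$ be the orthogonal complement of an ample class defined over~$k$. Both $G$ and $\Gal_k$ fix this class, and we regard $G$ as a subgroup of~$\SO(V)$. The group $\CSpin(V)$ acts on the Clifford algebra $C(V)$ by left multiplication, and conjugation on~$V$ gives a homomorphism $q\colon\CSpin(V)\to\SO(V)$ whose kernel consists of the scalars. We use the following known facts.
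\begin{enumerate}[label=(\alph*)]
\item (Kuga-Satake; see \cite[\S4]{DelK3}.) The homomorphism $h$ has a lift $h_A\colon\bbS\to\CSpin(V)_\bbR$ that makes $C(V)$ the first rational homology of a complex abelian variety~$A$.
\item (Deligne \cite{DelK3}, Andr\'e \cite[\S1.5]{Andre}.) The morphism of Hodge structures $V\to\End(C(V))$ given by left multiplication is an absolute Hodge class. By \cite[Prop.~2.9]{DelHodge}, it is therefore Galois equivariant with $\Af$-coefficients over some finitely generated field $k'\supset k$ over which $A$ is defined.
\item (Tankeev \cite{Tan}, Andr\'e \cite[Thm.~1.6.1]{Andre}.) The Mumford-Tate conjecture holds for~$Y$.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
Let $G_A\subset\CSpin(V)$ be the Mumford-Tate group of~$A$. Since $q\circ h_A=h$, the map $q$ sends $G_A$ onto~$G$ and sends the Hodge cocharacter of~$A$ to~$\mu$. Enlarge $k'$ so that $\Gamma_A=\rho_A(\Gal_{k'})$ lies in~$G_A(\Zhat)$. By~\ref{ssec:KS}(b) we have $q\circ\rho_A=\rho_Y$ on~$\Gal_{k'}$, so $q(\Gamma_A)$ is an open subgroup of~$\Gamma$. By~\ref{ssec:KS}(c), its $\ell$-adic projections are Zariski dense in the connected groups~$G_{\bbQ_\ell}$. As the kernel of~$q$ consists of scalars, $A$ satisfies~$(*)$.

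By Theorem~\ref{thm:large}, $\Gamma_A$ is large, say by means of $f\colon P\to G_A$. Then $q\circ f\colon P\to G$ shows that $\Gamma$ is large. By Propositions \ref{prop:K3max} and~\ref{prop:large}(ii), $\Gamma$ is open in~$G(\Af)$.
\end{proof}

\end{document}
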